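\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Beating the Naive Sketch for Deterministic Spanning Forests,\\ Spanners and Small Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the \emph{spanning forest} problem in the distributed sketching model of Becker et al.~\cite{BMN11}. Every vertex of an $n$-vertex graph sees its own neighborhood and sends one message to a referee, who must output a spanning forest. Without randomness, the best known protocol reports the whole graph, using $\lfloor n/2\rfloor$ bits per vertex. Holm, King, Thorup, Zamir and Zwick~\cite{HKTZZ19} asked whether this is optimal. Holm and Lolck~\cite{HL26} recently beat the bound for the weaker task of finding the connected components, and left the question for spanning forests open.

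We show that the naive protocol is not optimal. We give an explicit deterministic protocol that finds a spanning forest in polynomial time with $\alpha n+O(\log n)$ bits per vertex, where $\alpha=(6+2\log_2 3)/19<0.483$. The referee in fact recovers a subgraph that is a $2$-spanner and keeps at least a quarter of every cut. With $O(k\log n)$ further bits per vertex, it also learns every cut of at most $k$ edges exactly. The improvement is in the leading constant, and we do not determine the optimal message length.
\end{abstract}

\section{Introduction}

Connectivity and spanning forests are two basic problems on graphs. The first asks which vertices are joined by a path, and the second asks for a set of edges that proves it. When a graph describes a large network, its edges are usually not stored in one place, and collecting them can cost much more than solving either problem.

The \emph{distributed sketching model}~\cite{BMN11} measures this cost. Each vertex is a player who knows its own neighbors. The players simultaneously send one message each to a referee, who sees nothing else and must produce the answer. The cost is the length of the longest message.

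With randomness, very short messages suffice. The sketches of Ahn, Guha and McGregor~\cite{AGM12} find a spanning forest with $O(\log^3 n)$ bits per vertex using public coins. This is optimal for spanning forests~\cite{NY19} and for connectivity~\cite{Yu21}. With private coins, Holm, King, Thorup, Zamir and Zwick~\cite{HKTZZ19} find a spanning forest with $O(\sqrt n\log n)$ bits.

Much less is known about deterministic protocols. In the \emph{naive protocol}, each pair of vertices is assigned to one of its two members in a balanced way, and that member reports whether the pair is an edge. This takes $\lfloor n/2\rfloor$ bits and reveals the entire graph. The authors of~\cite{HKTZZ19} observed that nothing better was known for spanning forests, and asked whether the bound is optimal. On the other side, Robinson and Tan~\cite{RT26b} proved that $\Omega(n^{1/3})$ bits are necessary.

Holm and Lolck~\cite{HL26} recently showed that $n/3+3\log_2 n$ bits suffice to find the connected components, for $n\ge 13$. Their referee compares degrees to deduce that two vertices have a common neighbor, without learning who that neighbor is. As they point out, a spanning forest cannot in general be extracted from their messages, and the question of~\cite{HKTZZ19} remained open. One may therefore suspect that having to name actual edges forces the players to pay for the whole graph. We show that it does not.

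\subparagraph*{Related work.} Robinson and Tan~\cite{RT26a} proved a deterministic lower bound of $\Omega(k)$ bits for $k$-edge connectivity when $k=O(\sqrt n)$. If the players may broadcast for $r$ rounds, then $O(n^{1/r}\log n)$ bits per message suffice for deterministic connectivity~\cite{MT16}. This gives no saving for one round. Parter and Tzalik~\cite{PT26} obtained deterministic connectivity oracles of subquadratic size under edge failures. There the encoder sees the whole graph, while each of our players sees one neighborhood.

\subsection{Our Contribution}

All logarithms are in base $2$. Throughout the paper we write
\[
\alpha=\frac{6+2\log 3}{19}=0.4826\ldots .
\]
Our main result answers the question above in the negative.

\begin{theorem}\label{thm:forest}
There is a deterministic sketching protocol that outputs a spanning forest of every $n$-vertex graph and has cost $\alpha n+O(\log n)$. The players and the referee run in polynomial time.
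\end{theorem}

The saving already appears at moderate sizes. For $n=195$, the protocol uses $94$ bits where the naive one uses $97$.

Theorem~\ref{thm:forest} follows from a stronger statement, in which the referee also learns approximate distances and cut sizes. Let $\delta_G(S)$ denote the set of edges of $G$ with exactly one endpoint in $S$.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time sketching protocol of cost $\alpha n+O(\log n)$ that, on every $n$-vertex graph $G$, outputs a subgraph $H$ of $G$ on the same vertex set with the following properties.
\begin{enumerate}
\item The endpoints of every edge of $G$ that is missing from $H$ have a common neighbor in $H$. That is, $H$ is a $2$-spanner of $G$.
\item For every vertex set $S$, we have $|\delta_G(S)|\le 4|\delta_H(S)|$.
\end{enumerate}
\end{theorem}

For the first property, the cost is within a factor of $2$ of optimal, since any protocol for $2$-spanners needs $n/4-O(1)$ bits (Appendix~\ref{app:lower}). The second property can be combined with an error correcting code to give exact answers for small cuts.

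\begin{corollary}\label{cor:cuts}
For every $k\ge1$, there is a deterministic sketching protocol of cost $\alpha n+O(k\log n)$ that lets the referee decide, for every vertex set $S$, whether $|\delta_G(S)|\le k$, and list $\delta_G(S)$ if so. In particular, $k$-edge connectivity can be decided with cost $(\alpha+o(1))n$ whenever $k=o(n/\log n)$.
\end{corollary}

Our messages are not linear functions of the neighborhoods. This is unavoidable: a spanning forest protocol whose messages are linear over $\F_2$ has cost at least $(n-1)/2$ (Appendix~\ref{app:lower}).

\subsection{Overview of our Techniques}

We first describe the protocol informally.

\subparagraph*{Redundant edges.} Fix a vertex $a$, and call a vertex \emph{anchored} if it is adjacent to $a$. The referee does not need to know whether two anchored vertices are adjacent, because they are already joined through $a$. The difficulty is that a player knows only whether it is anchored itself.

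Consider a triangle $a,u,v$, and let each of $u$ and $v$ report the pair $uv$ only when it is not anchored. This rule is correct, but each of the two players has three possible messages. That makes $9$ transcripts for only $8$ graphs. The loss arises when neither player is anchored, since both then send the same bit.

\subparagraph*{Sharing the reports.} We remove the duplication by sending linear combinations of edges, as in the distributed compression of correlated sources~\cite{SW73}. Here decoding must succeed on every input, so we design the combinations explicitly.

Take a clique on four \emph{core} vertices, each of which may be anchored. Add three \emph{helper} vertices, joined to the core by nine pairs. Apart from the four pairs at the anchor, there are $15$ unknown bits. If no core vertex is anchored, the players send $16$ bits about them, which is one more than needed. An anchored vertex ignores its pairs inside the core, reports its pairs to the helpers, and sends one bit fewer. If $j$ core vertices are anchored, the referee thus receives $16-j$ bits and must recover $15-\binom j2$ bits. Since $j-1\le\binom j2$, the count always works out. The helper pairs are what allow the work of an anchored vertex to be passed to the other players.

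A vertex that sends $\ell$ bits when it is not anchored and $\ell-1$ bits when it is has $2^\ell+2^{\ell-1}$ possible messages. This is $3/4$ of the $2^{\ell+1}$ messages it would need to send $\ell$ bits together with its status. We gain this factor four times and pay a factor of $2$ once, for the extra bit. The total is $2\cdot(3/4)^4=81/128<1$.

\subparagraph*{From the gadget to the complete graph.} We split the complete graph into copies of this gadget, so that every vertex plays every role equally often. The plan of sketching small pieces separately and placing them cyclically is that of Holm and Lolck~\cite{HL26}, whose pieces are complete bipartite graphs $K_{3,k}$. In their protocol, too, the edges a vertex reports depend on its neighborhood. What is new here is a piece whose sketch identifies actual edges. For the decomposition we use two standard tools from design theory, a difference labeling in the sense of Rosa~\cite{Ros67} and a blow-up by a transversal design. We give both explicitly.

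\subsection{Open Problems}

The main remaining problem is to determine the optimal cost for spanning forests. Our theorem rules out the value $n/2$, but it says nothing about whether $o(n)$ bits can suffice. For $2$-spanners the cost is linear, and its leading constant lies between $1/4$ and $\alpha$. We do not expect $\alpha$ to be the best possible constant for either problem.

\section{Preliminaries}

All graphs are simple and undirected, with labeled vertices. The vertex set is known to all players and to the referee.

\textbf{Protocols.} A deterministic protocol gives each vertex $v$ a finite set $\mathcal M_v$ of messages and a function from the possible neighborhoods of $v$ to $\mathcal M_v$. The referee receives every message, knows who sent it, and computes the output. The \emph{cost} of the protocol is $\lceil\log\max_v|\mathcal M_v|\rceil$.

When a vertex takes part in several protocols at once, it sends the tuple of its messages, encoded as one integer in mixed radix. The sizes of the message sets then multiply, and we round up to whole bits only once.

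We also consider protocols \emph{on a host graph} $\Gamma$. These are only required to work when the input is a subgraph of $\Gamma$.

\textbf{Faithful subgraphs.} It is convenient to name the guarantee of Theorem~\ref{thm:main}.

\begin{definition}
A subgraph $H$ of $G$ on the same vertex set is \emph{faithful} to $G$ if it has properties 1 and 2 of Theorem~\ref{thm:main}.
\end{definition}

\begin{lemma}\label{lem:union}
Let $G$ be the edge-disjoint union of graphs $G_1,\dots,G_t$, and let $H_i$ be faithful to $G_i$ for each $i$. Then $H=\bigcup_i H_i$ is faithful to $G$.
\end{lemma}

\begin{proof}
An edge of $G$ that is missing from $H$ lies in some $G_i$ and is missing from $H_i$. Its endpoints therefore have a common neighbor in $H_i$, and hence in $H$. For the second property, the graphs $H_i$ are edge-disjoint, so every $S$ satisfies
\[
|\delta_G(S)|=\sum_i|\delta_{G_i}(S)|\le 4\sum_i|\delta_{H_i}(S)|=4|\delta_H(S)|.\qedhere
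\]
\end{proof}

\section{A Protocol on Eight Vertices}\label{sec:gadget}

In this section all indices $i$ are taken modulo $3$, and bits are added in $\F_2$.

The host graph $\Gamma$ has an \emph{anchor} $a$, four \emph{core} vertices $c,u_0,u_1,u_2$, and three \emph{helpers} $h_0,h_1,h_2$. The anchor and the core vertices form a clique. The helper $h_i$ is adjacent to $u_i$, $u_{i+1}$ and $c$. There are no other edges, so $\Gamma$ has $10+9=19$ edges.

Let the input $G$ be a subgraph of $\Gamma$. A core vertex is \emph{anchored} if it is adjacent to $a$ in $G$, and \emph{free} otherwise. The other $15$ edges of $\Gamma$ are described by the following bits, each of which is $1$ exactly when the edge is in $G$.
\begin{center}
\begin{tabular}{c|ccccc}
Edge & $cu_i$ & $u_iu_{i+1}$ & $h_iu_i$ & $h_iu_{i+1}$ & $h_ic$\\ \hline
Bit & $s_i$ & $r_i$ & $x_i$ & $y_i$ & $z_i$
\end{tabular}
\end{center}
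Thus $u_i$ knows $s_i,r_i,r_{i-1},x_i,y_{i-1}$. The vertex $c$ knows all the bits $s_i$ and $z_i$, and $h_i$ knows $x_i,y_i,z_i$. Each core vertex also knows whether it is anchored. The messages are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c}
Player & Message & Number of messages\\ \hline
$a$ & empty & $1$\\ \hline
$h_i$ & $x_i+y_i+z_i$ & $2$\\ \hline
$u_i$, anchored & $(x_i,\ y_{i-1})$ & $4+8=12$\\
$u_i$, free & $(s_i,\ r_{i-1},\ r_i+x_i)$ & \\ \hline
$c$, anchored & $(z_0,\ z_1,\ z_2)$ & $8+16=24$\\
$c$, free & $(s_0+z_0,\ s_1+z_1,\ s_2+z_2,\ z_0+z_1+z_2)$ &
\end{tabular}
\end{center}
The message set of a core vertex is the disjoint union of its anchored messages and its free messages. Hence the referee knows which core vertices are anchored. The product of the sizes of the eight message sets is
\begin{equation}\label{eq:M}
M=2^3\cdot 12^3\cdot 24=2^{12}\cdot 3^4=\frac{81}{128}\cdot 2^{19}.
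\end{equation}
In particular, $(\log M)/38=\alpha$.

\begin{lemma}\label{lem:gadget}
From the eight messages, the referee can compute a subgraph that is faithful to $G$.
\end{lemma}

\begin{proof}
The edges at $a$ are known, because the referee knows which core vertices are anchored. We recover the other edges in three steps.

\begin{claim}\label{clm:z}
The messages determine $z_0,z_1,z_2$.
\end{claim}

\begin{proof}
If $c$ is anchored, these bits are its message. Suppose $c$ is free, and fix $i$. There are three cases.
\begin{description}
\item[Case (a):] $u_i$ is free. Then $u_i$ sends $s_i$ and $c$ sends $s_i+z_i$, which gives $z_i$.
\item[Case (b):] $u_i$ and $u_{i+1}$ are both anchored. Then $u_i$ sends $x_i$, $u_{i+1}$ sends $y_i$, and $h_i$ sends $x_i+y_i+z_i$, which gives $z_i$.
\item[Case (c):] $u_i$ is anchored and $u_{i+1}$ is free. At most one index falls under this case. Indeed, any two distinct indices modulo $3$ can be written as $j$ and $j+1$. If both fell under this case, then $u_{j+1}$ would be both free and anchored. The other two $z$-bits are therefore known from Cases (a) and (b), and the sum $z_0+z_1+z_2$ sent by $c$ gives $z_i$.\qedhere
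\end{description}
\end{proof}

\begin{claim}\label{clm:xy}
The messages determine $x_i$ and $y_i$ for every $i$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:z} and the message of $h_i$, the sum $x_i+y_i$ is known. It is thus enough to find one of the two bits. If $u_i$ is anchored, it sends $x_i$. If $u_{i+1}$ is anchored, it sends $y_i$. If both are free, then $u_{i+1}$ sends $r_i$ and $u_i$ sends $r_i+x_i$, which gives $x_i$.
\end{proof}

\begin{claim}\label{clm:core}
For any two core vertices of which at least one is free, the messages determine whether they are adjacent in $G$.
\end{claim}

\begin{proof}
Consider first the pair $u_iu_{i+1}$. If $u_{i+1}$ is free, it sends $r_i$. If $u_i$ is free, it sends $r_i+x_i$, and $x_i$ is known by Claim~\ref{clm:xy}.

Consider next the pair $cu_i$. If $u_i$ is free, it sends $s_i$. If $c$ is free, it sends $s_i+z_i$, and $z_i$ is known by Claim~\ref{clm:z}.
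\end{proof}

Let $I$ be the set of anchored core vertices. Let $H$ be the graph obtained from $G$ by deleting all edges with both endpoints in $I$. By the three claims, the referee can compute $H$. We check that it is faithful.

The endpoints of a deleted edge are both adjacent to $a$ in $H$, which is property 1. For property 2, fix a vertex set $S$. Replacing $S$ by its complement if necessary, assume $a\notin S$, and let $j=|I\cap S|$. The $j$ edges from $a$ to $I\cap S$ belong to $\delta_H(S)$, so $|\delta_H(S)|\ge j$. Since $|I|\le4$, at most $j(4-j)\le 3j$ deleted edges cross the cut. Therefore
\[
|\delta_G(S)|\le|\delta_H(S)|+3j\le4|\delta_H(S)|.\qedhere
\]
\end{proof}

\section{Protocols for General Graphs}

\subsection{A balanced decomposition}

We first split a complete multipartite graph into copies of $\Gamma$.

\begin{lemma}\label{lem:design}
Let $m$ be a positive integer coprime to $6$. Consider the complete multipartite graph on $\Z_{39}\times\Z_m$ whose parts are the sets $\{p\}\times\Z_m$. Its edges can be partitioned into explicitly given copies of $\Gamma$, such that every vertex plays each of the eight roles in exactly $m$ copies.
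\end{lemma}

\begin{proof}
Give each vertex $w$ of $\Gamma$ a label $\lambda(w)\in\Z_{39}$ and a color $\kappa(w)\in\{0,\dots,4\}$ as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$w$ & $a$ & $c$ & $u_0$ & $u_1$ & $u_2$ & $h_0$ & $h_1$ & $h_2$\\ \hline
$\lambda(w)$ & 13 & 0 & 14 & 29 & 35 & 9 & 27 & 3\\
$\kappa(w)$ & 0 & 1 & 2 & 3 & 4 & 0 & 0 & 0
\end{tabular}
\end{center}
The labels are distinct, and adjacent vertices have different colors. Define the \emph{length} of an edge $ww'$ as the number $d\in\{1,\dots,19\}$ with $\lambda(w)-\lambda(w')\equiv\pm d\pmod{39}$. The edge $ac$ has length $13$. The other edges have the following lengths.
\begin{center}
\begin{tabular}{c|cccccc}
 & $au_i$ & $cu_i$ & $u_iu_{i+1}$ & $h_iu_i$ & $h_iu_{i+1}$ & $h_ic$\\ \hline
$i=0$ & 1 & 14 & 15 & 5 & 19 & 9\\
$i=1$ & 16 & 10 & 6 & 2 & 8 & 12\\
$i=2$ & 17 & 4 & 18 & 7 & 11 & 3
\end{tabular}
\end{center}
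Each of $1,\dots,19$ occurs exactly once. Hence every nonzero element of $\Z_{39}$ equals $\lambda(w)-\lambda(w')$ for exactly one ordered pair $(w,w')$ of adjacent vertices of $\Gamma$.

For every triple $(p,q,t)\in\Z_{39}\times\Z_m\times\Z_m$, we place a copy of $\Gamma$ by the map
\[
w\ \longmapsto\ \bigl(p+\lambda(w),\ q+\kappa(w)\,t\bigr).
\]
Since the labels are distinct, the eight vertices go to eight different parts.

Take two vertices $(p_1,q_1)$ and $(p_2,q_2)$ with $p_1\neq p_2$. A copy contains the edge between them exactly when it maps some adjacent vertices $w,w'$ to them, in this order. This forces $\lambda(w)-\lambda(w')=p_1-p_2$, which determines $(w,w')$ and then $p$. It remains to solve
\[
q+\kappa(w)\,t=q_1,\qquad q+\kappa(w')\,t=q_2
\]
in $\Z_m$. The difference $\kappa(w)-\kappa(w')$ lies in $\{\pm1,\pm2,\pm3,\pm4\}$, so it is invertible modulo $m$. The system therefore has exactly one solution $(q,t)$, and the edge lies in exactly one copy.

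Finally, fix a role $w$ and a vertex $(p_1,q_1)$. For each $t\in\Z_m$, exactly one pair $(p,q)$ maps $w$ to this vertex. So the vertex plays the role $w$ in exactly $m$ copies.
\end{proof}

\subsection{Spanners and spanning forests}

We can now prove the main theorems.

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]
There is a deterministic polynomial-time sketching protocol of cost $\alpha n+O(\log n)$ that, on every $n$-vertex graph $G$, outputs a subgraph faithful to $G$.
\end{theorem}

\begin{proof}
We define a protocol $P_n$ by induction on $n$. For $n\le39$, let $P_n$ be the naive protocol, which outputs $G$ itself.

For $n\ge40$, let $m$ be the smallest integer that is at least $n/39$ and coprime to $6$. Among any four consecutive integers one is coprime to $6$, so
\begin{equation}\label{eq:m}
m<\frac{n}{39}+4<n.
\end{equation}
Add $39m-n$ isolated dummy vertices to $G$, and identify the resulting vertex set with $\Z_{39}\times\Z_m$ in a fixed way. The referee can compute the messages of the dummy vertices on its own. The players run two kinds of protocols in parallel.
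\begin{enumerate}
\item For each copy of $\Gamma$ from Lemma~\ref{lem:design}, they run the protocol of Section~\ref{sec:gadget} on the edges of $G$ that lie in this copy.
\item For each of the $39$ parts, they run $P_m$ on the subgraph of $G$ induced by this part.
\end{enumerate}
The referee outputs the union of all the subgraphs it obtains, with the dummy vertices removed.

\subparagraph*{Correctness.} The inputs of these protocols partition the edges of $G$. Each output is faithful to its input, by Lemma~\ref{lem:gadget} or by induction. By Lemma~\ref{lem:union}, the union is faithful to the padded graph. The dummy vertices are isolated, so removing them preserves both properties.

\subparagraph*{Cost.} Let $B(n)$ be the logarithm of the size of the largest message set in $P_n$. Every vertex plays each role of $\Gamma$ exactly $m$ times. By~\eqref{eq:M}, it has $M^m$ possible tuples of messages in the protocols of the first kind. It also belongs to exactly one part. Thus
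\[
B(n)\le m\log M+B(m).
\]
Let $n=n_0,n_1,\dots,n_L$ be the successive sizes in the recursion, where $n_L\le 39$. Applying~\eqref{eq:m} repeatedly gives
\[
n_j<\frac{n}{39^j}+4\sum_{i\ge0}39^{-i}<\frac{n}{39^j}+5 .
\]
Hence $L=O(\log n)$, and $\sum_{j=1}^L n_j\le n/38+5L$. Since $B(n_L)\le19$, we obtain
\[
B(n)\le\Bigl(\frac n{38}+5L\Bigr)\log M+19=\alpha n+O(\log n).
\]
Rounding up adds at most one bit.

\subparagraph*{Running time.} One level of the recursion has $39m^2=O(n^2)$ copies of $\Gamma$, and each is encoded and decoded with a constant number of bit operations. The recursion has depth at most $\log_{39}n+O(1)$ and branches $39$ ways, so there are $O(n)$ calls in total. Conversion to and from mixed radix takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Run the protocol above to obtain $H$. By property 1, the endpoints of every edge of $G$ are connected in $H$. As $H$ is a subgraph of $G$, the two graphs have the same connected components. The referee outputs a spanning forest of $H$, which is then a spanning forest of $G$.
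\end{proof}

For example, when $n=195$ we have $m=5$, and the naive protocol on each part uses $2$ bits. The cost is $\lceil5\log M+2\rceil=94$.

\subsection{Small cuts}

The next proof uses the fact that summing incidence vectors over a vertex set cancels the edges inside the set~\cite{AGM12}. Holm et al.~\cite{HKTZZ19} also use error correcting codes to recover sparse cuts.

\begin{proof}[Proof of Corollary~\ref{cor:cuts}]
Let $N=\binom n2$, and let $r=O(k\log n)$ be an integer with $2^r>N^{8k-1}$. We assign a vector $b_e\in\F_2^r$ to each pair $e$ of vertices, so that any set of at most $8k$ of these vectors is linearly independent. They can be chosen one at a time. Each new vector only has to avoid the sums of at most $8k-1$ earlier vectors, and there are at most $N^{8k-1}$ such sums.

In addition to its message from Theorem~\ref{thm:main}, each vertex $v$ sends $\sigma_v=\sum_{e\in\delta_G(\{v\})}b_e$. The total cost is $\alpha n+O(k\log n)$. For every vertex set $S$,
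\begin{equation}\label{eq:syndrome}
\sum_{v\in S}\sigma_v=\sum_{e\in\delta_G(S)}b_e,
\end{equation}
because each edge inside $S$ contributes twice to the left side.

If $|\delta_H(S)|>k$, the referee knows that $|\delta_G(S)|>k$. Otherwise, property 2 gives $|\delta_G(S)|\le4k$. Two different sets of at most $4k$ pairs have different sums of their vectors, since their symmetric difference is nonempty and has at most $8k$ elements. So~\eqref{eq:syndrome} determines $\delta_G(S)$.

To decide $k$-edge connectivity, the referee applies this test to every nonempty proper subset $S$. We make no claim about the running time of this last step.
\end{proof}

\begin{thebibliography}{HKTZZ19}

\bibitem[AGM12]{AGM12}
K.~J. Ahn, S.~Guha, and A.~McGregor.
Analyzing graph structure via linear measurements.
In \emph{SODA}, 2012.

\bibitem[BMN+11]{BMN11}
F.~Becker, M.~Matamala, N.~Nisse, I.~Rapaport, K.~Suchan, and I.~Todinca.
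Adding a referee to an interconnection network: What can(not) be computed in one round.
In \emph{IPDPS}, 2011.

\bibitem[HKTZZ19]{HKTZZ19}
J.~Holm, V.~King, M.~Thorup, O.~Zamir, and U.~Zwick.
Random $k$-out subgraph leaves only $O(n/k)$ inter-component edges.
In \emph{FOCS}, 2019.

\bibitem[HL26]{HL26}
J.~Holm and D.~R. Lolck.
Deterministic distributed graph connectivity sketching: Beating the naive sketch.
arXiv:2611.32155, 2026.

\bibitem[MT16]{MT16}
P.~Montealegre and I.~Todinca.
Brief announcement: Deterministic graph connectivity in the broadcast congested clique.
In \emph{PODC}, 2016.

\bibitem[NY19]{NY19}
J.~Nelson and H.~Yu.
Optimal lower bounds for distributed and streaming spanning forest computation.
In \emph{SODA}, 2019.

\bibitem[PT26]{PT26}
M.~Parter and E.~Tzalik.
Deterministic fault-tolerant connectivity oracles with subquadratic space.
arXiv:2611.06857, 2026.

\bibitem[Ros67]{Ros67}
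A.~Rosa.
On certain valuations of the vertices of a graph.
In \emph{Theory of Graphs (International Symposium, Rome, 1966)}, 1967.

\bibitem[RT26a]{RT26a}
P.~Robinson and M.~M. Tan.
Deterministic lower bounds for $k$-edge connectivity in the distributed sketching model.
In \emph{PODS}, 2026.

\bibitem[RT26b]{RT26b}
P.~Robinson and M.~M. Tan.
Polynomial lower bounds for distributed graph sketching with tiny error: Connectivity and spanning tree construction.
arXiv:2609.05795, 2026.

\bibitem[SW73]{SW73}
D.~Slepian and J.~K. Wolf.
Noiseless coding of correlated information sources.
\emph{IEEE Transactions on Information Theory}, 19(4):471--480, 1973.

\bibitem[Yu21]{Yu21}
H.~Yu.
Tight distributed sketching lower bound for connectivity.
In \emph{SODA}, 2021.

\end{thebibliography}

\appendix

\section{Lower Bounds for Spanners and for Linear Sketches}\label{app:lower}

For completeness, we record the two counting arguments mentioned in the introduction. Neither is claimed as new.

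\begin{lemma}
Every deterministic protocol that outputs a $2$-spanner of each $n$-vertex graph has cost at least $\lfloor n^2/4\rfloor/n$.
\end{lemma}

\begin{proof}
Fix a balanced bipartition of the vertices. There are $2^{\lfloor n^2/4\rfloor}$ bipartite graphs with these two sides. None of them contains a triangle, so each is its own only $2$-spanner. They must therefore produce distinct transcripts. A protocol of cost $b$ has at most $2^{nb}$ transcripts.
\end{proof}

\begin{lemma}
Suppose each vertex sends a vector in $\F_2^b$ that is a fixed linear function of the indicator vector of its neighborhood. If the referee always outputs a spanning forest, then $b\ge(n-1)/2$.
\end{lemma}

\begin{proof}
The transcript is a linear map from $\F_2^{\binom n2}$ to $\F_2^{nb}$. If $nb<\binom n2$, its kernel contains a graph with at least one edge. This graph has the same transcript as the empty graph, but the two have no spanning forest in common.
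\end{proof}

\end{document}
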